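\documentclass[a4paper,10pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3.4cm]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\Q}{\mathbb Q}
\newcommand{\PP}{\mathbb P}
\newcommand{\Hilb}{\operatorname{Hilb}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Tr}{\operatorname{Tr}}

\begin{document}

\title[One blow-up, local monodromy and the Behrend function]{One blow-up, local monodromy and the Behrend function of $\Hilb^n(\C^3)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Jiang's Hessian, cubic and quartic formulas for the local monodromy and the Behrend function on the Hilbert scheme of points on $\C^3$. The original proof applies the Denef--Loeser trace formula and computes three jet spaces. We split off the quadratic part of the potential and read all three formulas from the blow-up of a point. The argument invokes no jet spaces, motivic integration or resolution of singularities.
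\end{abstract}

\maketitle

\section{Introduction}

The ground field is $\C$. The degree zero Donaldson--Thomas invariants of $\C^3$ are the Euler integrals of the Behrend function $\nu_{X_n}$ over the Hilbert schemes $X_n=\Hilb^n(\C^3)$. Behrend--Fantechi \cite{BF} found the value $(-1)^n$ at every monomial ideal. Jelisiejew--Kool--Schmiermann \cite{JKS} showed that $\nu_{X_{24}}$ is nevertheless not constant. Jiang \cite{J} then gave formulas for $\nu_{X_n}$ at points where a small power of the local monodromy is unipotent, and used them to find the values $2$ on $X_9$ and $3$ on $X_{12}$. This paper gives a simpler proof of those formulas.

Let $E=\operatorname{End}(\C^n)^3$. Let $\widetilde M\subset E\times\C^n$ be the open set of $(A_1,A_2,A_3,v)$ such that $v$ generates $\C^n$ under the three matrices. The quotient $M=\widetilde M/\mathrm{GL}_n$ is smooth of dimension $N=2n^2+n$, and $X_n=\Crit(f_n)$ for $f_n=\Tr(A_1[A_2,A_3])$, see \cite{Sz}. If $F_P$ is the Milnor fiber of $f_n$ at $P\in X_n$, then by \cite[\S1.2]{B}
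\begin{equation}\label{eq:behrend}
 \nu_{X_n}(P)=(-1)^N\bigl(1-\chi(F_P)\bigr).
\end{equation}

\subsection{Main result}
Let $T_P$ be the monodromy on $H^*(F_P,\Q)$, and let $L(T_P^m)$ be the alternating trace of its $m$th power. Represent $P$ by a commuting triple $(A_1,A_2,A_3)$ with a cyclic vector. For $z=(z_1,z_2,z_3)\in E$ put
\[
 Q(z)=\Tr\bigl(A_1[z_2,z_3]+z_1[A_2,z_3]+z_1[z_2,A_3]\bigr),
 \qquad C(z)=\Tr(z_1[z_2,z_3]).
\]
Write $Q(z)=B(z,z)$ with $B$ symmetric, of rank $r$ and kernel $K$. Fix a decomposition $E=U\oplus K$, so that $B$ induces an isomorphism $\mathsf B:U\to U^*$. For $z\in K$ define
\[
 c(z)=C(z),\qquad \ell_z=(dC)_z|_U,\qquad
 h(z)=-\tfrac14\,\ell_z(\mathsf B^{-1}\ell_z).
\]
Let $\Sigma=\{z\in K:dc_z=0\}$ be the critical cone of the cubic $c:K\to\C$, and set
\[
 b_3=\chi_c\bigl(\PP(K)\setminus V(c)\bigr),\qquad
 b_4=\chi_c\bigl(\PP(\Sigma)\setminus V(h)\bigr).
\]

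\begin{theorem}[{Jiang \cite[Theorem 1.1]{J}}]\label{thm:main}
At every $P\in X_n$ we have $r=N-\dim T_PX_n$ and
\begin{align*}
 L(T_P^2)&=1-(-1)^r,\\
 L(T_P^3)&=\chi_c\{z\in K:c(z)=1\}=3b_3,\\
 L(T_P^4)&=1+(-1)^r(4b_4-1).
\end{align*}
These have the following consequences.
\begin{enumerate}
\item For unipotent $T_P^2$, $\chi(F_P)=1-(-1)^r$ and $\nu_{X_n}(P)=(-1)^{\dim T_PX_n}$.
\item For unipotent $T_P^3$, $\chi(F_P)=3b_3$ and $\nu_{X_n}(P)=(-1)^n(1-3b_3)$.
\item For unipotent $T_P^4$, $\chi(F_P)=1+(-1)^r(4b_4-1)$ and $\nu_{X_n}(P)=(-1)^{n+r}(1-4b_4)$. In this case $\chi(F_P)$ vanishes exactly when $r$ is even and $b_4=0$.
\end{enumerate}
\end{theorem}

\begin{remark}
Our $\Sigma$ is the cone used in the proof and the examples of \cite{J}, see \cite[\S4.3]{J}. The condition $(dC)_z=0$ in the introduction of that paper must be read along $K$. Imposed along all of $E$, it would force $\ell_z=0$, so that $b_4$ would always vanish.
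\end{remark}

The proof in \cite{J} rests on the theorem of Denef--Loeser \cite{DL}, which identifies $L(T_P^m)$ with the Euler characteristic of a space of $m$-jets. That theorem is proved by computing with arcs on a resolution \cite{DL}, or by non-archimedean geometry and motivic integration \cite{HL}. The jet spaces for $m=2,3,4$ are then treated one at a time. The last is cut out by three equations, and needs three strata and an Euler integral over a family of quadrics.

We observe that $c$ and $h$ are consecutive Taylor terms of one function: after removing $r$ squares, the potential is $g=c+h+\cdots$. The three numbers to compute lie just below, at, and just above the degree of $c$. One blow-up gives the $m$th Lefschetz number of any germ of order at least $m$. Applying this result again, at the points of the same exceptional divisor, gives the $(m+1)$st.

Besides the Morse lemma and two classical properties of monodromy, this needs only one vanishing lemma. The lemma is a special case of a theorem of A'Campo and Deligne, and we include a direct proof by curve selection.

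The ingredients have the following sources. Computing monodromy on a blow-up that is not a resolution is the method of Gusein-Zade--Luengo--Melle-Hern\'andez \cite{GLM}, familiar from superisolated singularities. Proposition~\ref{prop:two}(a) is a known consequence of A'Campo's resolution formula \cite{AC75}. Sampaio \cite[Proposition 3.2 and Theorem 4.1]{Sa} derives it in that way and uses it to detect the parity of the Hessian rank. Sheshmani \cite[Theorem C]{Sh} uses the residual part of the trace potential to compute $\nu_{X_n}$ at certain torus-fixed points. The passage from $M$ to $E$ is as in \cite{J}. We claim only the shorter route to Theorem~\ref{thm:main}, and we do not repeat its applications to explicit ideals \cite[\S\S5--6]{J}.

\subsection{Convention}
For a holomorphic germ $\varphi$ vanishing at a point $x$, we write $\Lambda_m(\varphi,x)$ for the alternating trace of the $m$th power of the monodromy on the unreduced rational cohomology of its Milnor fiber. We omit $x$ when it is the origin. The zero germ has empty Milnor fiber and $\Lambda_m=0$. The symbol $\chi_c$ is the Euler characteristic with compact support.

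\subsection{Outline}
The general computation of Lefschetz numbers is in \S\ref{sec:blowup}, and the normal form of the potential is in \S\ref{sec:normal}. They are combined in \S\ref{sec:proof}. The appendix proves the vanishing lemma.

\section{Lefschetz numbers from one blow-up}\label{sec:blowup}

\subsection{Classical facts}
Let $\varphi:(V,0)\to(\C,0)$ be a holomorphic germ on a vector space. Its singularities need not be isolated.

If $u$ is a new variable, the Milnor fiber of $\varphi+u^2$ is homotopy equivalent to the suspension of that of $\varphi$. Its monodromy is the suspended monodromy followed by the reflection exchanging the two cones. This is the simplest case of the Thom--Sebastiani theorem \cite{Sak,Ma}. Reduced cohomology thus shifts by one degree, and the monodromy on it changes sign. Adding $r$ squares gives
\begin{equation}\label{eq:squares}
 1-\Lambda_m(\varphi+u_1^2+\cdots+u_r^2)
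 =(-1)^{r(m+1)}\bigl(1-\Lambda_m(\varphi)\bigr).
\end{equation}
This includes $\varphi=0$, where the monodromy is the antipodal map of $\mathbb S^{r-1}$.

Next let $\sigma$ be the blow-up of $0\in V$, with exceptional divisor $\PP(V)$. The function $y\mapsto\Lambda_m(\varphi\circ\sigma,y)$ is constructible on $\PP(V)$, and
\begin{equation}\label{eq:blowup}
 \Lambda_m(\varphi)=\sum_{k\in\mathbb Z}k\,
 \chi_c\{y\in\PP(V):\Lambda_m(\varphi\circ\sigma,y)=k\}.
\end{equation}
See \cite{GLM}, where this is stated for zeta functions, or \cite[\S\S4.2, 6.1]{Di}. The reason is formal. The map $\sigma$ is proper and does not change the Milnor fiber, so the cohomology of that fiber is the hypercohomology of the nearby cycles of $\varphi\circ\sigma$ on $\PP(V)$. Traces then add over the cells of a triangulation adapted to this complex.

\begin{lemma}\label{lem:vanish}
If $\alpha,\beta$ are holomorphic germs vanishing at the origin, then $\Lambda_m(\alpha^m\beta)=0$ for every $m\ge1$.
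\end{lemma}

This is a case of the A'Campo--Deligne theorem \cite{AC73,AC75} that $\Lambda_m$ vanishes on germs of order greater than $m$. Appendix~\ref{app} proves it directly.

\subsection{Two consecutive Lefschetz numbers}

\begin{proposition}\label{prop:two}
Let $m\ge2$, and let $\varphi=\varphi_m+\varphi_{m+1}+\cdots$ be a germ on $V$, with $\varphi_j$ homogeneous of degree $j$ and possibly zero. Then
\begin{enumerate}
\item[(a)] $\Lambda_m(\varphi)=m\,\chi_c\{[v]\in\PP(V):\varphi_m(v)\ne0\}$;
\item[(b)] $\Lambda_{m+1}(\varphi)=(m+1)\,\chi_c\{[v]\in\PP(V):(d\varphi_m)_v=0,\ \varphi_{m+1}(v)\ne0\}$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $y=[v]\in\PP(V)$ and a hyperplane $H$ complementary to $v$. Near $y$ the blow-up is $\sigma(t,w)=t(v+w)$, with $(t,w)\in\C\times H$. Hence
\[
 \varphi\circ\sigma=t^m\bigl(\varphi_m(v)+\lambda(t,w)+\text{terms of order}\ge2\bigr),
\]
where $\lambda(t,w)=(d\varphi_m)_v(w)+t\,\varphi_{m+1}(v)$.

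If $\varphi_m(v)\ne0$, this germ is the $m$th power of a coordinate. Its Milnor fiber consists of $m$ contractible pieces, which the monodromy permutes cyclically. So $\Lambda_m=m$ and $\Lambda_{m+1}=0$ at $y$. If $\varphi_m(v)=0$, then $\Lambda_m=0$ at $y$ by Lemma~\ref{lem:vanish}. Now \eqref{eq:blowup} proves (a), for all $m\geq 2$ and all $\varphi$.

For (b), it remains to consider $\varphi_m(v)=0$. Then $\varphi\circ\sigma$ has order at least $m+1$ at $y$, and its term of degree $m+1$ is $t^m\lambda$. By (a),
\[
 \Lambda_{m+1}(\varphi\circ\sigma,y)
 =(m+1)\,\chi_c\{w\in H:\lambda(1,w)\ne0\}.
\]
The nonvanishing locus of an affine-linear function has $\chi_c=1$ if the function is a nonzero constant, and $\chi_c=0$ otherwise. Euler's identity gives $(d\varphi_m)_v(v)=m\varphi_m(v)$. So the conditions that $\varphi_m(v)=0$ and that $\lambda(1,\cdot)$ is a nonzero constant say together that $(d\varphi_m)_v=0$ and $\varphi_{m+1}(v)\ne0$. Formula \eqref{eq:blowup} gives (b).
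\end{proof}

\section{The local form of the potential on $X_n$}\label{sec:normal}

\begin{proposition}\label{prop:normal}
We have $r=N-\dim T_PX_n$. Moreover, there is a germ $g=c+h+O(|z|^5)$ on $K$ such that
\[
 L(T_P^m)=\Lambda_m(g+u_1^2+\cdots+u_r^2)\qquad\text{for all }m\ge1.
\]
\end{proposition}

\begin{proof}
The maps $M\leftarrow\widetilde M\to E$ are submersions, and $f_n$ and $C$ have the same pullback to $\widetilde M$. A submersion is locally a projection, so it preserves Milnor cohomology, monodromy and Hessian rank. We may therefore replace $f_n$ at $P$ by $C$ at $A=(A_1,A_2,A_3)$. Since the $A_i$ commute, $C$ and $dC$ vanish at $A$, and
\[
 f(z):=C(A+z)=Q(z)+C(z).
\]
Thus the Hessian of $f_n$ has rank $r$. Its kernel is $T_PX_n$, which gives the first assertion.

For $u\in U$ and $z\in K$, put $u_0(z)=-\frac12\mathsf B^{-1}\ell_z$. This is quadratic in $z$, and
\[
 f(u+z)=Q(u)+\ell_z(u)+c(z)+R=Q\bigl(u-u_0(z)\bigr)+c(z)+h(z)+R,
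\]
where $R(u,z)$ is a cubic form whose monomials have degree at least two in $u$. As $Q|_U$ is nondegenerate, the equation $\partial_uf=0$ has a unique small solution $u(z)$, and $u(z)=u_0(z)+O(|z|^3)$. By the Morse lemma with parameters, a change of coordinates turns $f$ into $g(z)+u_1^2+\cdots+u_r^2$, where $g(z)=f(u(z)+z)$. Substituting $u(z)$ in the last display gives $g=c+h+O(|z|^5)$.
\end{proof}

\section{The proof of Theorem \ref{thm:main}}\label{sec:proof}

Apply Proposition~\ref{prop:two} to $g$, whose terms of degrees $2,3,4$ are $0,c,h$. Part (a) with $m=2,3$ and part (b) with $m=3$ give
\[
 \Lambda_2(g)=0,\qquad \Lambda_3(g)=3b_3,\qquad \Lambda_4(g)=4b_4.
\]
By Proposition~\ref{prop:normal} and \eqref{eq:squares},
\[
 1-L(T_P^2)=(-1)^r,\qquad 1-L(T_P^3)=1-3b_3,\qquad
 1-L(T_P^4)=(-1)^r(1-4b_4).
\]
Also $\chi_c\{c=1\}=3b_3$, because $\{c=1\}$ is an unramified triple cover of $\PP(K)\setminus V(c)$. This proves the three formulas.

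If $T_P^m$ is unipotent, then $L(T_P^m)=\chi(F_P)$. The values of $\nu_{X_n}(P)$ follow from \eqref{eq:behrend}, since $N\equiv n\pmod2$ and $N-r=\dim T_PX_n$. Finally, $1+(-1)^r(4b_4-1)$ equals $4b_4$ for even $r$, and equals $2-4b_4\ne0$ for odd $r$. \qed

\begin{remark}
The proof applies to any critical germ $Q+C+D+\cdots$ with quartic term $D$. One still has $u(z)=u_0(z)+O(|z|^3)$, so the only change is that $h$ becomes $h+D|_K$. This recovers the general statements \cite[Theorems 4.1, 4.3 and 4.4]{J}.
\end{remark}

\appendix

\section{The vanishing lemma}\label{app}

We prove Lemma~\ref{lem:vanish} by constructing a geometric monodromy whose $m$th power has no fixed point. The strategy is that of L\^e \cite{Le} for $m=1$. The use of curve selection follows Milnor \cite[\S4]{Mi}.

We may assume $\varphi=\alpha^m\beta\not\equiv0$. For $0<\eta\ll\epsilon\ll1$, the set
\[
 W=\{x:|x|=\epsilon,\ |\varphi(x)|\ge\eta\}
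\]
is a compact manifold with boundary, and $\arg\varphi:W\to\mathbb S^1$ is a model of the Milnor fibration \cite[\S5]{Mi}. On $\{\varphi\ne0\}$ consider the real one-forms
\[
 \theta_a=a\,d\arg\alpha+(1-a)\,d\arg\beta,\qquad 0\le a\le1.
\]

\subsection{The forms $\theta_a|_W$ and $\theta_a|_{\partial W}$ have no zeros}
A zero at $x$ of either restriction gives a relation
\begin{equation}\label{eq:relation}
 \theta_a=e\,d\log|\varphi|
 \quad\text{on the tangent space at $x$ to the sphere of radius $|x|$},
\end{equation}
with $e\in\mathbb R$, and with $e=0$ in the case of $\theta_a|_W$. It is therefore enough to show that \eqref{eq:relation} has no solution $(x,a,e)$ with $\varphi(x)\ne0$ in either of the following ranges:
\begin{enumerate}
\item[(i)] $|e|\le1$ and $|x|$ is sufficiently small;
\item[(ii)] $|e|\ge1$, $|x|=\epsilon$ is fixed, and $|\varphi(x)|$ is sufficiently small.
\end{enumerate}

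The relation says that $(\theta_a-e\,d\log|\varphi|)\wedge d|x|^2=0$. After clearing denominators, this is a real analytic condition on the bounded variables $(x,a,e)$ in case (i), and $(x,a,1/e)$ in case (ii). If either assertion fails, the curve selection lemma for semianalytic sets \cite{Lo} gives a real analytic arc $x(s)$, $0\le s<\delta$, consisting of solutions for $s>0$, with $a$ and $e$ depending on $s$. In case (i), $x(0)=0$. In case (ii), $|x(s)|=\epsilon$ and $\varphi(x(0))=0$.

Let $p$ and $q$ be the orders in $s$ of $\alpha(x(s))$ and $\beta(x(s))$, and put $w=s\,x'(s)$. Then
\[
 \frac{d\alpha}{\alpha}(w)=p+O(s),\qquad
 \frac{d\beta}{\beta}(w)=q+O(s),\qquad
 \frac{d\varphi}{\varphi}(w)=mp+q+O(s).
\]
These forms are complex linear, with real parts $d\log|\cdot|$ and imaginary parts $d\arg(\cdot)$.

In case (i) we have $p,q\ge1$. If $x(s)$ has order $j$, the Hermitian product satisfies $\langle w,x\rangle=(j+O(s))|x|^2$. Put $\kappa=ij|x|^2/\langle w,x\rangle=i+O(s)$. Then $\langle\kappa w,x\rangle$ is imaginary, so $\kappa w$ is tangent to the sphere. Evaluating \eqref{eq:relation} on $\kappa w$ gives
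\[
 ap+(1-a)q+O(s)=e\cdot O(s),
\]
which is impossible for $|e|\le1$ and small $s$.

In case (ii), $w$ itself is tangent to the sphere, and $mp+q\ge1$. Evaluating \eqref{eq:relation} on $w$ gives
\[
 O(s)=e\,\bigl(mp+q+O(s)\bigr),
\]
which is impossible for $|e|\ge1$ and small $s$.

\subsection{The monodromy flow}
We have shown that, in each cotangent space of $W$ or of $\partial W$, the segment from $d\arg\alpha$ to $d\arg\beta$ misses zero. Hence both forms are positive on some tangent vector. A partition of unity gives a vector field $\xi$ on $W$, tangent to $\partial W$, on which both are positive everywhere. Rescale it so that
\[
 d\arg\varphi(\xi)=m\,d\arg\alpha(\xi)+d\arg\beta(\xi)=1.
\]
Then $0<d\arg\alpha(\xi)<1/m$. The flow of $\xi$ is complete, and at time $2\pi m$ it induces the $m$th power of the monodromy on a fiber of $\arg\varphi$. During this time $\arg\alpha$ increases by an amount strictly between $0$ and $2\pi$, so no point returns to itself. The fiber is a compact manifold with boundary, and the Lefschetz fixed point theorem gives $\Lambda_m(\varphi)=0$. \qed

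\end{document}
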